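\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}

\title{A Harer--Zagier formula for arbitrary $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Harer--Zagier formula evaluates the moments of the Gaussian $\be$-ensemble at $\be=2$, and so counts orientable maps with one face. Analogues are known for special values of $\be$. For general $\be$, the known methods use sums over partitions or an unbounded hierarchy of loop equations. We give a formula for every $\be>0$. It is a sum over Schr\"oder paths in which the weight of a step depends only on its position, so it can be evaluated in a quadratic number of operations. Joint moments of any fixed number of power sums can likewise be evaluated in polynomially many operations. From the formula we obtain the asymptotic constants for weighted one-face maps in every genus, and an explicit convergent series for the Laplace transform of the one-point function of the Airy$_\be$ process. This also determines the joint law of the area of a Brownian excursion and the integral of its squared local time. The proof replaces power sums by sums over injective colourings, which satisfy a closed linear system.
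\end{abstract}

\section{Introduction}\label{intro}

Let $[N]=\{1,\ldots,N\}$. For $\be>0$, put $\al=2/\be$, and let $\langle F\rangle$ be the average of $F(\la_1,\ldots,\la_N)$ with respect to the probability density on $\mathbb{R}^N$ proportional to
$$\prod_{i<j}|\la_i-\la_j|^{2/\al}\prod_{i}e^{-\la_i^2/(2\al)}.$$
This is the \emph{Gaussian $\be$-ensemble}. Write $p_k=\la_1^k+\cdots+\la_N^k$ and
$$M_n(N;\al)=\langle p_{2n}\rangle .$$
The odd moments vanish by symmetry. At $\al=1$ the even moments are given by the following result.

\begin{theorem}\label{hz}
{\em (Harer and Zagier~\cite{hz})} For $n\ge1$,
$$M_n(N;1)=(2n-1)!!\sum_{k\ge1}2^{k-1}\binom{n}{k-1}\binom{N}{k}.$$
\end{theorem}

Combinatorial proofs, based on colourings with $N$ colours, were given by Lass~\cite{la} and by Goulden and Nica~\cite{gn}. At $\al=2$ there are formulas of Goulden and Jackson~\cite{gj} and Bernardi~\cite{be}, and a recurrence of Ledoux~\cite{le}. When $\be$ is an even integer, there is a differential equation of order $\be+1$ (see Rahman and Forrester~\cite{rf}). The lack of a counterpart for general $\be$ was pointed out by Mironov, Morozov, Popolitov and Shakirov~\cite{mmps}, and our purpose is to supply one.

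A \emph{Schr\"oder path} of length $2n$ goes from $(0,0)$ to $(2n,0)$, never passes below the horizontal axis, and uses \emph{up} steps $(1,1)$, \emph{down} steps $(1,-1)$ and \emph{level} steps $(2,0)$. Let $\mathcal{S}_n$ be the set of these paths. For $\pi\in\mathcal{S}_n$, let $U(\pi)$ be the set of points at which an up step ends, and $L(\pi)$ the set of points at which a level step begins. Our main result is as follows.

\begin{theorem}\label{main}
For $\al>0$, $N\ge1$ and $n\ge0$,
$$M_n(N;\al)=N\sum_{\pi\in\mathcal{S}_n}\ \prod_{(i,h)\in U(\pi)}(N-h)\prod_{(i,h)\in L(\pi)}\frac{\al(i+1)}{h+1}.$$
Equivalently, $M_n(N;\al)=v_{1,2n+1}$, where $v_{0,0}=1$, $v_{0,k}=0$ for $k>0$, $v_{j,k}=0$ for $k<j$, and
\begin{equation}\label{rec}
v_{j,k+1}=(N-j+1)\,v_{j-1,k}+v_{j+1,k}+\frac{\al(k-1)}{j}\,v_{j,k-1},\qquad j\ge1,\ k\ge0.
\end{equation}
\end{theorem}

For example, the six paths in $\mathcal{S}_2$ give
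$$M_2(N;\al)=N\big((N-1)(N-2)+(N-1)^2+(1+1+3)\al(N-1)+3\al^2\big).$$
Every term in Theorem~\ref{main} is nonnegative, because a path that reaches height $N$ has weight zero. Unlike Theorem~\ref{hz}, the formula is not a single hypergeometric sum, but~(\ref{rec}) evaluates it in $O(n^2)$ operations. The method also applies to joint moments.

\begin{theorem}\label{joint}
Fix $k\ge1$. For positive integers $\mu_1,\ldots,\mu_k$ with sum $2n$, the average $\langle p_{\mu_1}\cdots p_{\mu_k}\rangle$ is determined by the linear system~{\em(\ref{system})} below, and can be computed from it in $O(n^{2k})$ arithmetic operations in $\Q[\al,N]$.
\end{theorem}

The system is derived in Section~\ref{sec2}, and these two theorems are proved in Section~\ref{sec3}. Sections~\ref{sec4} and~\ref{sec5} establish the consequences that we describe next.

Expand the moments in powers of $N$, as
$$M_n(N;\al)=\sum_{g=0}^{n}m_{n,g}(\al)N^{n+1-g}.$$
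La Croix~\cite{lc} showed that $m_{n,g}(\al)$ counts rooted maps with one face, $n$ edges and Euler genus $g$, on all surfaces. Each map has weight $(\al-1)^\eta$, where $\eta$ is a nonnegative integer that vanishes exactly for orientable maps. Thus $\al=1$ counts orientable maps and $\al=2$ counts all maps. The asymptotic number of non-orientable one-face maps of fixed genus was found by Bernardi and Chapuy~\cite{bc}.

To treat all $\al$, we define an array of polynomials $\om_{g,m}$ in $\al$. Let $\om_{0,0}=1$, and let every other entry outside the range $1\le m\le 2g$ be zero. For $g\ge1$ and $m=2g-1,\ldots,1,0$, let
\begin{equation}\label{omega}
\om_{g,m+1}=\om_{g,m+2}-m\,\om_{g-1,m-1}+\al\,\om_{g-1,m}+\frac{2\al(3g-4-m)}{m+1}\,\om_{g-1,m+1}.
\end{equation}
Put $\om_0=-\tfrac12$, and $\om_g=\om_{g,1}$ for $g\ge1$. The first values are
\begin{align*}
\om_1&=\al-1, & \om_3&=60\al^3-146\al^2+146\al-60,\\
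\om_2&=5\al^2-9\al+5, & \om_4&=1105\al^4-3240\al^3+4375\al^2-3240\al+1105.
\end{align*}

\begin{theorem}\label{asym}
For fixed $g\ge0$ and $\al>0$, as $n\to\infty$,
$$m_{n,g}(\al)=4^n\,n^{3(g-1)/2}\left(\frac{2^{2-3g}\,\om_g(\al)}{\Gamma\big(\tfrac12(3g-1)\big)}+O(n^{-1/2})\right).$$
\end{theorem}

The same polynomials describe the edge of the spectrum. List the $\la_i$ in decreasing order. Then the points $N^{1/6}(\la_i-2\sqrt N)$ converge in distribution to the \emph{Airy$_\be$ process} $\xi_1>\xi_2>\cdots$ (Ram\'{\i}rez, Rider and Vir\'ag~\cite{rrv}). Its one-point function is determined by the Laplace transform
$$\Lambda_\al(T)=\E\sum_{i\ge1}e^{T\xi_i},\qquad T>0.$$
Let $e$ be a standard Brownian excursion on $[0,1]$, let $\ell_y$ be its total local time (occupation density) at level $y$, and set
$$A=\int_0^1e(t)\,dt,\qquad B=\frac12\int_0^\infty\ell_y^2\,dy.$$
We shall use the following known result, restated in our normalization.

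\begin{theorem}\label{gs}
{\em (Gorin and Shkolnikov~\cite{gs})} Let $\al,T>0$ and $n=\lfloor TN^{2/3}\rfloor$. Then
$$\lim_{N\to\infty}\frac{M_n(N;\al)}{2(4N)^n}=\Lambda_\al(T)=\frac{1}{2\sqrt\pi\,T^{3/2}}\;\E\exp\big(\sqrt2\,T^{3/2}(\al B-A)\big)<\infty.$$
\end{theorem}

Gorin and Shkolnikov compared this with the known answer at $\be=2$, and found that $A-B$ is normal with mean $0$ and variance $1/12$. Hariya~\cite{ha} gave a direct proof of that fact. The one-point function is also classical at $\be=1,4$, and is a $\be$-dimensional integral for even $\be$ (Desrosiers and Forrester~\cite{df}). We evaluate its transform for every $\be$.

\begin{theorem}\label{airy}
For $\al,T>0$,
$$\Lambda_\al(T)=\sum_{g\ge0}\frac{2^{1-3g}\,\om_g(\al)}{\Gamma\big(\tfrac12(3g-1)\big)}\,T^{3(g-1)/2},$$
and the series converges absolutely.
\end{theorem}

Below, $[\al^i]P$ denotes the coefficient of $\al^i$ in $P$.

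\begin{corollary}\label{brown}
For $0\le i\le g$,
$$\E\big(A^{g-i}B^i\big)=(-1)^{g-i}\,\frac{4\sqrt\pi\;i!\,(g-i)!}{2^{7g/2}\,\Gamma\big(\tfrac12(3g-1)\big)}\,[\al^i]\om_g(\al).$$
These moments determine the law of $(A,B)$, which is the same as the law of $(B,A)$.
\end{corollary}

For instance, $\E(AB)=3/8$ and $\E(A^2B)=73\sqrt{2\pi}/768$. As checks, the corollary gives the known values $\E A^2=5/12$ and $\E A^3=15\sqrt{2\pi}/128$ for the excursion area, as well as $\E(A-B)^2=\om_2(1)/12=1/12$.

\vspace{.1in}

We know of three earlier ways to compute $M_n(N;\al)$ for general $\al$. The first is expansion in Jack polynomials, as in Dumitriu, Edelman and Shuman~\cite{des}, which requires a sum over the partitions of $2n$. The second is the hierarchy of loop equations, used in~\cite{mmps}, by Borot and Nadal~\cite{bn} and by Witte and Forrester~\cite{wf} to obtain the first few genera. There the number of power sums that must be carried grows with the genus. The third is the tridiagonal model of Dumitriu and Edelman~\cite{de}. This also gives a sum over lattice paths, but the weight depends on how often each level is visited, so it does not give a recurrence in the position alone.

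The closest precedent for our proof is the use of integration by parts to obtain difference and differential equations for Selberg-type integrals. This technique is due to Davis~\cite{da}, Aomoto~\cite{ao} and Forrester~\cite{fo} (see also Forrester and Rains~\cite{fr}), and equation~(\ref{one}) below belongs to that family. We apply it to formal series in which $N$ is a polynomial variable, and it is this that gives access to the moments genus by genus.

\section{Injective colourings}\label{sec2}

\subsection{Integration by parts}

The density of the ensemble is absolutely continuous in each variable, and its partial derivatives are integrable against any polynomial, since $\be>0$. Hence, for a polynomial $F$ and $i\in[N]$,
\begin{equation}\label{ibp}
\langle\la_iF\rangle=\al\Big\langle\frac{\partial F}{\partial\la_i}\Big\rangle+2\sum_{l\ne i}\Big\langle\frac{F}{\la_i-\la_l}\Big\rangle .
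\end{equation}
Applied to power sums, this gives the loop equations. We need them only for the following standard fact (see~\cite{lc}), whose short proof we include.

\begin{proposition}\label{basis}
There are nonnegative integers $h_{n,g,i}$, independent of $\al$, such that
$$m_{n,g}(\al)=\sum_{0\le i\le g/2}h_{n,g,i}\,(\al-1)^{g-2i}\al^i.$$
\end{proposition}

\begin{proof}
Let $b=\al-1$ and $P=p_{\nu_1}\cdots p_{\nu_k}$. Take $F=\la_i^rP$ in~(\ref{ibp}) and sum over $i$. Since
$$2\sum_{i\ne l}\frac{\la_i^r}{\la_i-\la_l}=\sum_{s+t=r-1}p_sp_t-rp_{r-1},$$
we obtain
$$\langle p_{r+1}P\rangle=\sum_{s+t=r-1}\langle p_sp_tP\rangle+br\langle p_{r-1}P\rangle+\al\sum_{c=1}^k\nu_c\langle p_{r+\nu_c-1}P/p_{\nu_c}\rangle,$$
where $p_0=N$. By induction on $\mu_1+\cdots+\mu_l$, this expresses $\langle p_{\mu_1}\cdots p_{\mu_l}\rangle$ as a polynomial in $N,b,\al$ with nonnegative integer coefficients. If $N,b,\al$ are given degrees $1,1,2$, the same induction shows that the polynomial is homogeneous of degree $l+\tfrac12(\mu_1+\cdots+\mu_l)$. Now take $l=1$ and $\mu_1=2n$.
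\end{proof}

\subsection{A closed system}

Fix $k\ge1$ and indeterminates $x_1,\ldots,x_k$. For $a\in[k]$, let
$$r_a(u)=\frac1{x_a-u}=\sum_{t\ge0}u^tx_a^{-t-1}.$$
All series are formal, and averages are taken coefficient by coefficient.

\begin{definition}\label{col}
Let $J=(j_1,\ldots,j_k)$ be a vector of nonnegative integers, with sum $|J|$. A \emph{position of type} $a$ is a pair $(a,s)$ with $1\le s\le j_a$. An \emph{injective colouring} for $J$ is an injection $\phi$ from the set of all positions to $[N]$. Define
$$R_\phi=\prod_{(a,s)}r_a(\la_{\phi(a,s)}),\qquad V_J=\Big\langle\sum_\phi R_\phi\Big\rangle,$$
where the sum is over all injective colourings for $J$.
\end{definition}

In particular, $V_J=1$ for $J=0$, and $V_J=0$ for $|J|>N$. Let $e_1,\ldots,e_k$ be the unit vectors. The point of the next result is that no further variable $x_{k+1}$ is ever required.

\begin{theorem}\label{closed}
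If $j_a\ge1$, then
\begin{equation}\label{system}
\begin{split}
x_aV_J={}&(N-|J|+1)V_{J-e_a}+V_{J+e_a}-\frac{\al}{j_a}\frac{\partial V_J}{\partial x_a}\\
&+\sum_{c\ne a,\ j_c\ge1}j_c\,\frac{V_{J+e_a-e_c}-2V_J+V_{J-e_a+e_c}}{x_c-x_a}.
\end{split}
\end{equation}
Each quotient in the last sum is a power series in $x_1^{-1},\ldots,x_k^{-1}$.
\end{theorem}

\begin{proof}
Apply~(\ref{ibp}) with $F=R_\phi$ and $i=\phi(a,1)$, and sum over $\phi$.

On the left we use $ur_a(u)=x_ar_a(u)-1$. An injective colouring of the positions other than $(a,1)$ has $N-|J|+1$ extensions to $(a,1)$. The left side is therefore
$$x_aV_J-(N-|J|+1)V_{J-e_a}.$$

On the right, $\la_i$ occurs in exactly one factor of $R_\phi$, and $\partial r_a/\partial u=-\partial r_a/\partial x_a$. The sum over $\phi$ is symmetric in the $j_a$ positions of type $a$. So the derivative terms contribute $-(\al/j_a)\,\partial V_J/\partial x_a$.

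What remains is the sum of $2R_\phi/(\la_i-\la_l)$ over all pairs $(\phi,l)$ with $l\ne i$. Let $\phi'$ be obtained from $\phi$ by exchanging the colours $i$ and $l$. The mapping $(\phi,l)\mapsto(\phi',i)$ is an involution on these pairs, so the sum equals
$$\sum_{(\phi,l)}\frac{R_\phi-R_{\phi'}}{\la_i-\la_l}.$$
Write $u=\la_i$ and $v=\la_l$. We separate the pairs according to the use that $\phi$ makes of the colour $l$.

\vspace{.05in}\noindent
{\bf Case 1 (Colour $l$ is not used):}
The two products differ in one factor, and
$$\frac{r_a(u)-r_a(v)}{u-v}=r_a(u)r_a(v).$$
This adds a position of type $a$ with colour $l$. Every injective colouring for $J+e_a$ arises once, so the contribution is $V_{J+e_a}$.

\vspace{.05in}\noindent
{\bf Case 2 (Colour $l$ is used at a position of type $a$):}
Here $R_\phi=R_{\phi'}$, and the contribution is zero.

\vspace{.05in}\noindent
{\bf Case 3 (Colour $l$ is used at a position of type $c\ne a$):}
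Since $r_a-r_c=(x_c-x_a)r_ar_c$, we have
\begin{align*}
\frac{r_a(u)r_c(v)-r_a(v)r_c(u)}{u-v}&=(x_c-x_a)\,r_a(u)r_c(u)r_a(v)r_c(v)\\
&=\frac{\big(r_a(u)-r_c(u)\big)\big(r_a(v)-r_c(v)\big)}{x_c-x_a}.
\end{align*}
The left side is a power series in $x_a^{-1},x_c^{-1}$ with polynomial coefficients. Fix one of the $j_c$ positions that can carry $l$, expand the last numerator, and sum over $\phi$. The four terms give $V_{J+e_a-e_c}$, $-V_J$, $-V_J$ and $V_{J-e_a+e_c}$.

\vspace{.05in}
Adding these contributions gives~(\ref{system}).
\end{proof}

\section{Extracting the moments}\label{sec3}

For $k=1$, write $x=x_1$ and $v_j=V_{(j)}$. The last sum in~(\ref{system}) is empty, and we have $v_0=1$ and
\begin{equation}\label{one}
xv_j=(N-j+1)v_{j-1}+v_{j+1}-\frac{\al}{j}\,\frac{dv_j}{dx},\qquad j\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $v_{j,k}$ be the coefficient of $x^{-k}$ in $v_j$. By Definition~\ref{col}, these coefficients have the stated boundary values, and $v_{1,2n+1}=\langle p_{2n}\rangle$. Comparing coefficients of $x^{-k}$ in~(\ref{one}) gives~(\ref{rec}).

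For $j\ge1$, place $v_{j,k}$ at the point $(i,h)=(k-1,j-1)$. The value at the origin is $v_{1,1}=N$. For $k\ge1$, the three terms on the right of~(\ref{rec}) correspond to the three possible last steps of a path ending at $(k,j-1)$. An up step has weight $N-j+1=N-h$, and a down step has weight $1$. A level step begins at $(i,h)=(k-2,j-1)$ and has weight $\al(k-1)/j=\al(i+1)/(h+1)$. No step arrives from below the axis, since $v_{0,k}=0$ for $k\ge1$. Iterating~(\ref{rec}) now gives the sum over $\mathcal{S}_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{joint}]
Let $z_a=x_a^{-1}$, and let $V_J^{[d]}$ be the homogeneous part of $V_J$ of degree $d$ in $z_1,\ldots,z_k$. It is zero for $d<|J|$. For $J\ne0$, choose $a$ with $j_a\ge1$. The part of~(\ref{system}) of degree $d$ expresses $V_J^{[d+1]}$ in terms of a bounded number of parts of degrees $d$ and $d-1$. Since $V_0=1$, this determines every $V_J$ by induction on $d$.

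Let $D=2n+k$. There are $O(D^{k+1})$ pairs $(J,d)$ with $|J|\le d\le D$, and each $V_J^{[d]}$ has $O(D^{k-1})$ coefficients. Each operation in~(\ref{system}) has cost linear in this number of coefficients. In particular, division by $x_c-x_a$ is multiplication by $z_az_c$ followed by an exact synthetic division by $z_a-z_c$. Thus all parts of degree at most $D$ are found in $O(D^{2k})$ operations.

Finally, for $l\le k$, the coefficient of $z_1^{\nu_1+1}\cdots z_l^{\nu_l+1}$ in $V_{e_1+\cdots+e_l}$ is
$$\Big\langle\sum_{i_1,\ldots,i_l\ \mathrm{distinct}}\la_{i_1}^{\nu_1}\cdots\la_{i_l}^{\nu_l}\Big\rangle.$$
Expand $p_{\mu_1}\cdots p_{\mu_k}$, and group the terms according to which indices are equal. This writes its average as a sum of such coefficients, one for each set partition of $[k]$, all of degree at most $D$.
\end{proof}

\section{Maps of fixed genus}\label{sec4}

We now solve~(\ref{one}) one genus at a time. By~(\ref{rec}), $v_{j,k}$ vanishes unless $j+k$ is even, and it is a polynomial in $N$ of degree at most $\tfrac12(j+k)$. Define
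$$v_j^{(g)}=\sum_{k}x^{-k}\,\big[N^{(j+k)/2-g}\big]v_{j,k},$$
with $v_j^{(-1)}=0$. Then $v_1^{(g)}=\sum_nm_{n,g}(\al)x^{-2n-1}$, and~(\ref{one}) becomes
\begin{equation}\label{graded}
xv_j^{(g)}-v_{j-1}^{(g)}-v_{j+1}^{(g)}=-(j-1)v_{j-1}^{(g-1)}-\frac\al j\,\frac{d}{dx}v_j^{(g-1)},\qquad j\ge1.
\end{equation}
Here $v_0^{(0)}=1$ and $v_0^{(g)}=0$ for $g\ge1$. For $j\ge1$, $v_j^{(g)}$ is a power series in $x^{-1}$ with no constant term. These conditions determine all the series, since~(\ref{graded}) gives each coefficient of $x^{-k-1}$ in terms of coefficients of $x^{-k}$ and $x^{-k+1}$.

Let $\rho=x^{-1}+\cdots$ be the power series with $x=\rho+\rho^{-1}$, and put
$$q=\rho^2,\qquad \de=1-q,\qquad K=\Q[\al][\de,\de^{-1}].$$
We regard $j$ as an indeterminate, and give the monomial $j^m\de^{-r}$ in $K[j]$ the \emph{weight} $m+r$. The weight of a nonzero polynomial is the largest weight of its monomials.

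\begin{proposition}\label{poly}
There are polynomials $w_g\in K[j]$ such that $v_j^{(g)}=\rho^jw_g(j)$ for all integers $j,g\ge0$. We have $w_0=1$. For $g\ge1$, $w_g$ is divisible by $j$, has degree at most $2g$ in $j$, and has weight at most $3g$. For all $g$, the part of $w_g$ of weight $3g$ is
\begin{equation}\label{top}
W_g=\sum_{m}\om_{g,m}\,\frac{j^m}{m!}\,\de^{m-3g}.
\end{equation}
\end{proposition}

\begin{proof}
Since $dx/d\rho=-\de/q$, we have
$$-\frac{d}{dx}\big(\rho^jw\big)=\frac q\de\,\rho^{j-1}\Big(jw-2q\frac{\partial w}{\partial\de}\Big).$$
Substitute $v_j^{(g)}=\rho^jw_g(j)$ in~(\ref{graded}) and divide by $\rho^{j-1}$. The result is
\begin{equation}\label{weq}
\mathcal{L}w_g(j)=-(j-1)\,w_{g-1}(j-1)+\frac{\al q}{\de}\Big(w_{g-1}(j)-\frac{2q}{j}\frac{\partial w_{g-1}}{\partial\de}(j)\Big),
\end{equation}
where
$$\mathcal{L}w(j)=\de\big(w(j+1)-w(j)\big)-\big(w(j+1)-2w(j)+w(j-1)\big).$$
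For $g=0$ the right side is zero, and $w_0=1$ is a solution. By the uniqueness noted above, it suffices to solve~(\ref{weq}) with $w_g\in jK[j]$ for each $g\ge1$.

For $m\ge1$, the term of highest degree in $j$ in $\mathcal{L}j^m$ is $m\de j^{m-1}$, and $m\de$ is a unit of $K$. Hence $\mathcal{L}$ is a bijection from $jK[j]$ to $K[j]$ that lowers the degree in $j$ by one. The same is true of
$$\mathcal{L}_0=\de\frac{\partial}{\partial j}-\frac{\partial^2}{\partial j^2}.$$
Moreover, $\mathcal{L}_0$ is homogeneous of weight $-2$, while $\mathcal{L}-\mathcal{L}_0$ lowers weight by at least $3$, by Taylor's formula. It follows that $\mathcal{L}$ lowers the weight of every nonzero element of $jK[j]$ by exactly $2$.

Suppose that $w_{g-1}$ has been constructed. Its derivative with respect to $\de$ is divisible by $j$ (for $g=1$ it is zero). So the right side of~(\ref{weq}) belongs to $K[j]$. It has degree at most $2g-1$ in $j$ and weight at most $3g-2$. Therefore~(\ref{weq}) has a solution $w_g\in jK[j]$, of degree at most $2g$ and weight at most $3g$.

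The parts of weight $3g-2$ on the two sides of~(\ref{weq}) give
$$\mathcal{L}_0W_g=-jW_{g-1}+\frac\al\de\Big(W_{g-1}-\frac2j\frac{\partial W_{g-1}}{\partial\de}\Big).$$
Write $W_g$ in the form~(\ref{top}) with undetermined coefficients $\om_{g,m}$, and compare coefficients of $j^m\de^{m+2-3g}/m!$. We obtain
$$\om_{g,m+1}-\om_{g,m+2}=-m\,\om_{g-1,m-1}+\al\,\om_{g-1,m}+\frac{2\al(3g-4-m)}{m+1}\,\om_{g-1,m+1}.$$
This is~(\ref{omega}), and the boundary values agree as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Let $z=x^{-2}$ and $s=\sqrt{1-4z}$. Then
$$x\rho=1+q=\frac2{1+s},\qquad \de=\frac{2s}{1+s},\qquad \sum_{n\ge0}m_{n,g}(\al)z^n=(1+q)\,w_g(1).$$
For $g=0$, this is the generating series of the Catalan numbers. The result then follows from Stirling's formula, since $4\om_0/\Gamma(-\tfrac12)=1/\sqrt\pi$.

Let $g\ge1$. Every monomial $j^m\de^{-r}$ of $w_g$ has $m\ge1$ and $m+r\le3g$. Thus $w_g(1)$ is a Laurent polynomial in $\de$ of the form $\om_g\de^{1-3g}+O(\de^{2-3g})$. The generating series is therefore a rational function of $s$, with no finite poles except at $s=0$ and $s=-1$. In particular, it is analytic for $z\notin[\tfrac14,\infty)$, and as $z\to\tfrac14$ it equals
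$$2^{2-3g}\,\om_g\,(1-4z)^{-(3g-1)/2}+O\big(|1-4z|^{-(3g-2)/2}\big).$$
The coefficient of $z^n$ in $(1-4z)^{-t}$, for $t>0$, is $4^nn^{t-1}(1+O(1/n))/\Gamma(t)$. By the transfer theorem of Flajolet and Odlyzko~\cite{fl}, a function analytic in this slit plane that is $O(|1-4z|^{-t})$ near $\tfrac14$ has coefficients $O(4^nn^{t-1})$. The result follows.
\end{proof}

\section{The edge of the spectrum}\label{sec5}

It remains to sum Theorem~\ref{asym} over the genus. The following bound allows this.

\begin{proposition}\label{dom}
Fix $\al,T>0$, and let $n=\lfloor TN^{2/3}\rfloor$. There is a constant $C$ such that, for all sufficiently large $N$ and all $g\ge1$,
$$|m_{n,g}(\al)|\,4^{-n}N^{1-g}\le C\,2^{-g}.$$
\end{proposition}

\begin{proof}
Let $H=\max(1,|\al-1|,\sqrt\al)$. Proposition~\ref{basis} gives $m_{n,g}(2)\ge0$ and
$$|m_{n,g}(\al)|\le H^g\,m_{n,g}(2).$$
Put $N_0=\lfloor N/(2H)\rfloor$, so that $n/N_0^{2/3}\to T_0=T(2H)^{2/3}$. Let
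$$n_1=\lfloor\tfrac12T_0N_0^{2/3}\rfloor,\qquad n_2=\lfloor2T_0N_0^{2/3}\rfloor.$$
For large $N$ we have $n_1\le n\le n_2$, and hence $u^{2n}\le u^{2n_1}+u^{2n_2}$ for all real $u$. Apply this with $u=\la_i/(2\sqrt{N_0})$, in the ensemble with $N_0$ points and $\al=2$. This gives
$$\sum_{g\ge0}m_{n,g}(2)\,4^{-n}N_0^{1-g}=\frac{M_n(N_0;2)}{(4N_0)^n}\le\frac{M_{n_1}(N_0;2)}{(4N_0)^{n_1}}+\frac{M_{n_2}(N_0;2)}{(4N_0)^{n_2}}.$$
By Theorem~\ref{gs}, the right side is bounded by a constant $C_0$. The terms on the left are nonnegative, so each is at most $C_0$. Therefore, for $g\ge1$,
$$|m_{n,g}(\al)|\,4^{-n}N^{1-g}\le C_0H^g(N_0/N)^{g-1}\le C_0H\,2^{1-g},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{airy}]
With $n=\lfloor TN^{2/3}\rfloor$, Theorem~\ref{gs} gives
$$\Lambda_\al(T)=\lim_{N\to\infty}\ \sum_{g\ge0}\tfrac12\,m_{n,g}(\al)\,4^{-n}N^{1-g}.$$
Since $n^{3/2}/N\to T^{3/2}$, Theorem~\ref{asym} shows that the term with index $g$ tends to
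$$\frac{2^{1-3g}\,\om_g(\al)}{\Gamma\big(\tfrac12(3g-1)\big)}\,T^{3(g-1)/2}.$$
By Proposition~\ref{dom} and dominated convergence, the limit may be taken term by term, and the resulting series converges absolutely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{brown}]
The area $A$ is at most the maximum of the excursion, which has Gaussian tails. So all exponential moments of $A$ are finite. The same holds for $B\ge0$, by Theorem~\ref{gs} at $\al=1$ and the Cauchy--Schwarz inequality. Hence $\E\exp(tA+uB)$ is an entire function of $(t,u)$, and the law of $(A,B)$ is determined by its moments.

Now compare coefficients of powers of $T^{3/2}$ in Theorems~\ref{gs} and~\ref{airy}. This gives
$$\E(\al B-A)^g=\frac{4\sqrt\pi\;g!}{2^{7g/2}\,\Gamma\big(\tfrac12(3g-1)\big)}\,\om_g(\al)$$
for every $\al>0$. Both sides are polynomials in $\al$, and the stated formula follows on taking the coefficient of $\al^i$.

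Finally, Proposition~\ref{basis} gives $m_{n,g}(\al)=(-\al)^gm_{n,g}(1/\al)$. By Theorem~\ref{asym}, the same identity holds for $\om_g$. Thus $\E(\al B-A)^g=\E(\al A-B)^g$ for all $\al$ and $g$, so $(A,B)$ and $(B,A)$ have the same moments, and hence the same law.
\end{proof}

\end{document}
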